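\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{conj}{Conjecture}[section]
\newtheorem{obs}{Observation}[section]
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\one}{\mathbf 1}
\newcommand{\cA}{\mathcal A}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\rk}{rk}

\title{Maximizing the algebraic connectivity of regular graphs:\\ a margin of $n^{-1/3-o(1)}$ beyond the Ramanujan bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For fixed $d\ge3$, the largest algebraic connectivity of a $d$-regular graph on $n$ vertices tends to the Ramanujan value $d-2\sqrt{d-1}$. Random regular graphs and interlacing families both exceed this value by a margin of order $n^{-2/3}$. We prove that there are simple $d$-regular graphs with margin $n^{-1/3-o(1)}$. Hence there are $d$-regular graphs with $\epsilon^{-3+o(1)}$ vertices and second eigenvalue at most $2\sqrt{d-1}-\epsilon$. A counting heuristic predicts that the exponent $1/3$ is best possible.
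\end{abstract}

\section{Introduction}

Graphs in this paper are finite and simple. If $G$ has adjacency matrix $A$ and diagonal degree matrix $D$, then the second smallest eigenvalue of $D-A$ is the \emph{algebraic connectivity} $a(G)$ of Fiedler \cite{Fie}. Write $\alpha(n,m)$ for the largest value of $a(G)$ over graphs with $n$ vertices and $m$ edges.

Kolokolnikov \cite{Kol} conjectured that $\alpha(n,2n-4)=a(K_{2,n-2})=2$. This was proved by Cioab\u{a}, Jayarajan, Kannan and Roy \cite{CJKR}; see also \cite{CWZ,ZLRL}. Kolokolnikov also observed that for $b\ge8$ and large $n$, regular expanders do better than $K_{b,n-b}$. This leads to the same question for regular graphs, which was studied by Nozaki \cite{Noz}. Cioab\u{a}, Koolen, Nozaki and Vermette \cite{CKNV} studied its inverse: the largest order $v(d,\lambda)$ of a connected $d$-regular graph whose second adjacency eigenvalue $\lambda_2$ is at most $\lambda$.

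A $d$-regular graph has $a(G)=d-\lambda_2(G)$. We call $2\sqrt{d-1}-\lambda_2(G)$ its \emph{margin}. For fixed $d$, Friedman's form \cite{Fri} of the Alon--Boppana theorem bounds the margin by $O(1/\log^2n)$. Ramanujan graphs \cite{LPS,MSS} have nonnegative margin. Huang, McKenzie and Yau \cite{HMY} proved that the margin of a random regular graph has Tracy--Widom fluctuations of order $n^{-2/3}$. Cohen and Maor \cite{CM} asked how large the margin can be, and obtained $\sqrt d/(4n^{2/3})$ for multigraphs. A deterministic construction with positive margin is given in \cite{OAI}. We know of no published exponent better than $2/3$ for fixed $d$. Our main result is the following.

\begin{theorem}\label{main}
Let $d\ge3$ and $\eta>0$. If $n$ is sufficiently large and is divisible by a power of $2$ that is at least $n^{1/6}$, then there is a simple $d$-regular graph $G$ on $n$ vertices with
\[
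\lambda_2(G)\le 2\sqrt{d-1}-n^{-1/3-\eta}.
\]
Consequently, $\alpha(n,dn/2)\ge d-2\sqrt{d-1}+n^{-1/3-\eta}$.
\end{theorem}

Consecutive admissible orders differ by $O(n^{1/6})$. Taking $n$ to be a power of $2$ gives the next statement, in which a margin of $n^{-2/3}$ would give the exponent $3/2$ instead of $3$.

\begin{cor}
For fixed $d\ge3$, we have $v(d,2\sqrt{d-1}-\epsilon)\ge\epsilon^{-3+o(1)}$ as $\epsilon\to0^+$.
\end{cor}

The graphs come from abelian lifts. We first show that a suitable graph has a fairly dense set of unusually good signings. We then find a large affine cube inside this set, and use all the signings of the cube in one lift. The directions of the cube also contribute to the spectrum of the lift. The main new tool, Theorem~\ref{diff}, shows that they do no harm, whatever the dense set is.

Section~\ref{tools} contains notation and known results, and Section~\ref{outline} outlines the proof. Section~\ref{observations} collects four deterministic observations. Theorem~\ref{main} is proved in Section~\ref{proof}. In Section~\ref{final} we explain why we expect the exponent $1/3$ to be optimal.

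\section{Notations and Tools}\label{tools}

Fix $d\ge3$ and $0<\delta\le10^{-4}$. We write $X\lesssim Y$ for $X=O(Y)$, with constants depending on $d$ and $\delta$. From now on, $n$ is the order of an auxiliary base graph, and it is large and even. Put
\[
q=d-1,\quad \theta=q^{-1/2},\quad L=n^\delta,\quad t=n^{-1/5},\quad
\varepsilon=L^{-60}n^{-2/5},\quad \lambda=2\sqrt q-\varepsilon .
\]
The operator, Frobenius and trace norms are $\|\cdot\|$, $\|\cdot\|_F$ and $\|\cdot\|_1$. The all-ones matrix is $J$.

Give every vertex $d$ half-edges. A \emph{partial graph} is a simple graph obtained by pairing some of them. Let $F$ be the set of unpaired, or \emph{free}, half-edges, and let $N=|F|$. Let $C$ be the incidence matrix of the vertices with $F$, and let $\Pi=I-J/N$. The partial graph is \emph{separated} if no two free half-edges lie at equal or adjacent vertices. A \emph{signing} $x$ assigns $\pm1$ to every edge, and $A_x$ is the signed adjacency matrix. Signings form a group under multiplication. Define
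\begin{align*}
H_x&=\lambda I-A_x-\theta CC^T, & W_x&=(1-\theta^2)C^TH_x^{-1}C-\theta I,\\
H_\circ&=\lambda I-A-C(J/N+\theta\Pi)C^T, & W_\circ&=(1-\theta^2)\Pi C^TH_\circ^{-1}C\Pi-\theta\Pi .
\end{align*}
The vector $\one$ is an eigenvector of $H_\circ$, and we always restrict $H_\circ$ to $\one^\perp$. Each $W$ is used only when the corresponding $H$ is positive definite, and then $W\succeq-\theta I$. The matrix $H_\circ$, its rank-two update, and the idea of following it along a pairing of half-edges all appear in \cite{OAI}.

We identify a set $Z$ of edges with the subgraph it spans. It has $|Z|$ edges and cycle rank $\rk Z$, and it is \emph{even} if all its degrees are even. A \emph{thread} is a path, possibly with equal ends, whose inner vertices have degree $2$. A graph of minimum degree at least $2$ splits into at most $3\rk Z$ threads.

Let $A_k(a,b)$ count the non-backtracking walks of length $k$ from $a$ to $b$, with signs if the graph is signed. Put $\mathcal G(u)=\sum_{k\ge0}u^kA_k$. The usual recurrence for $A_k$ gives
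\begin{equation}\label{ihara}
\bigl(I-uA+u^2(D-I)\bigr)\mathcal G(u)=(1-u^2)I .
\end{equation}

Let $M$ be a symmetric $N\times N$ matrix with eigenvector $\one$, and let $g>0$. Denote by $\mathcal K_M(g)$ the number $z$ above the spectrum of $M|_{\one^\perp}$ for which $\Tr(z-M|_{\one^\perp})^{-1}=(N-1)g$.

\begin{theorem}[Marcus, Spielman and Srivastava \cite{MSS,MSSf}]\label{mss}
For two such matrices $M_1,M_2$ and $g>0$, there is a permutation matrix $P$ such that
\[
M_1+PM_2P^T\preceq\bigl(\mathcal K_{M_1}(g)+\mathcal K_{M_2}(g)-1/g\bigr)I\quad\text{on }\one^\perp .
\]
\end{theorem}

This combines their interlacing theorem for random permutations, their quadrature theorem, and their root bound for the symmetric additive convolution. The interlacing theorem is applied to the second eigenvalue, after adding a large multiple of $J$ to $M_1$. We also use Azuma's inequality and the following form of Freedman's inequality.

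\begin{theorem}[Tropp \cite{Tro}]\label{freedman}
Let $M$ be a sum of symmetric $N\times N$ martingale differences $M_i$. Suppose that $\|M_i\|\le R$ and $\|\sum_i\E(M_i^2\mid\text{past})\|\le V$. Then
$\PP(\|M\|\ge z)\le2N\exp\bigl(-z^2/(2V+2Rz/3)\bigr)$.
\end{theorem}

\section{Outline of the proof}\label{outline}

A separated partial graph with $H_\circ\succ0$ and $\Tr W_\circ<0$ can be completed to a regular graph with $\lambda_2<\lambda$. For a lift, this trace is a sum of traces over a group of signings. We make half of the terms very negative and keep the other half small. The lift has degree about $n^{1/5}$. The final graph therefore has about $n^{6/5}$ vertices and margin about $n^{-2/5}=(n^{6/5})^{-1/3}$. Table~\ref{steps} lists the steps.

\begin{table}[ht]
\centering\small
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{|c|p{9.6cm}|c|}\hline
\textbf{Step}&\textbf{Statement}&\textbf{Proof}\\\hline
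1&A negative trace gives a completion, and traces add in lifts&Observations \ref{complete}, \ref{lift}\\\hline
2&Some base graph has a proportion $\exp(-n^{4/5})$ of signings with $\Tr W_x\le-L^{13}\varepsilon n$&Theorem \ref{base}\\\hline
3&The product $h$ of two random members of any dense set of signings has $\Tr W_h\lesssim L^3\varepsilon n$ on average&Theorem \ref{diff}\\\hline
4&The signings of Step 2 contain a cube whose directions behave as in Step 3&Subsection \ref{cube}\\\hline
\end{tabular}
\caption{The steps in the proof of Theorem~\ref{main}.}\label{steps}
\end{table}

\section{Observations}\label{observations}

\begin{obs}\label{complete}
Consider a separated partial graph of any order, with $N$ even, $H_\circ\succ0$ and $\Tr W_\circ<0$. It can be completed to a simple $d$-regular graph with $\lambda_2<\lambda$.
\end{obs}
\begin{proof}
We work on $\one^\perp\subset\mathbb R^F$. Put $U=C\Pi$ and $g=\theta/(1-\theta^2)$. The trace condition gives a matrix $Q\succ U^TH_\circ^{-1}U$ with $\Tr Q=(N-1)g$. Then $\mathcal K_{-Q^{-1}}(g)=0$.

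A perfect matching $M$ of $F$ has the eigenvalues $1$ and $-1$ on $\one^\perp$, with multiplicities $N/2-1$ and $N/2$. So $\mathcal K_M(g)\le1/\theta$. Since $1/\theta-1/g=\theta$, Theorem~\ref{mss} gives a perfect matching with $M-\theta I\preceq Q^{-1}$. The completed graph is simple, and on $\one^\perp$ its adjacency matrix $A'$ satisfies
\[
\lambda I-A'=H_\circ-U(M-\theta I)U^T\succeq H_\circ-UQ^{-1}U^T\succ0. \qedhere
\]
\end{proof}

Signings $x_0,\dots,x_m$ define a lift with fibre $\{\pm1\}^{m+1}$, as in \cite{BL}. Crossing an edge $e$ multiplies the fibre coordinate by $(x_0(e),\dots,x_m(e))$. We keep the same $\lambda$ for the lift.

\begin{obs}\label{lift}
A lift of a separated partial graph is separated. Its matrix $H_\circ$ is the direct sum of the matrix $H_\circ$ of the base and the matrices $H_x$, where $x$ runs over the $2^{m+1}-1$ nonempty products of $x_0,\dots,x_m$. The same holds for $W_\circ$.
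\end{obs}
\begin{proof}
Decompose by the characters of $\{\pm1\}^{m+1}$. For a nontrivial character, $J$ acts as $0$ and $\Pi$ acts as $I$.
\end{proof}

Next we pair two free half-edges $u,v$ and give the new edge the sign $s$. Primes denote quantities after this step. We treat two cases together.
\begin{itemize}
\item In the \emph{signed case}, $(H,W)=(H_x,W_x)$, $V=\mathbb R^F$ and $E=[e_u,e_v]$.
\item In the \emph{unsigned case}, $(H,W)=(H_\circ,W_\circ)$, $V=\one^\perp\subset\mathbb R^F$ and $E=\Pi[e_u,e_v](I-J/N)^{-1/2}$. Here $s$ is read as $1$.
\end{itemize}
In both cases the columns of $E$ are an orthonormal basis of the complement of $V'$ in $V$. Put
\[
X=\begin{pmatrix}0&1\\1&0\end{pmatrix},\quad Q_j=E^TW^jE,\quad K=(sX-Q_1)^{-1},\quad D_j=K(Q_{j+1}-sXQ_j).
\]

\begin{obs}\label{step}
If $H\succ0$ and $\|Q_1\|<1$, then $H'\succ0$, and $W'$ is the compression of $W+WEKE^TW$ to $V'$. For $f\in V'$, with $z=E^TWf$ and $p=E^TW^2f$,
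\begin{equation}\label{entry}
\begin{split}
f^TW'f&=f^TWf+z^TKz,\\
f^TW'^2f&=f^TW^2f+2z^TKp+z^TK(Q_2-I)Kz .
\end{split}
\end{equation}
Moreover, with all $j_i\ge1$,
\begin{equation}\label{trace}
\Tr W'^k-\Tr W^k=\sum_{i\ge1}\frac ki\sum_{j_1+\dots+j_i=k}\Tr(D_{j_1}\cdots D_{j_i}).
\end{equation}
\end{obs}
\begin{proof}
We have $H'=H-CE(sX-\theta I)E^TC^T$. In the unsigned case this holds because the new edge, together with the averaging matrix of $F'$, fixes $\one$ and acts as $X$ on the range of $E$. The matrix $E^TC^TH^{-1}CE=(Q_1+\theta I)/(1-\theta^2)$ has norm less than $1/(1-\theta)$, so $H'\succ0$. The formula for $W'$ is Woodbury's identity, since $(sX-\theta I)^{-1}=(sX+\theta I)/(1-\theta^2)$.

In block form, $W=\left(\begin{smallmatrix}\bar W&Y\\Y^T&Q_1\end{smallmatrix}\right)$ and $W'=\bar W+YKY^T$. Expanding, and using $I+KQ_1=sKX$, gives \eqref{entry}. Let $R=E^T(\zeta-W)^{-1}E=\sum_j\zeta^{-j-1}Q_j$. Schur complements give
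\[
\frac{\det(\zeta-W')}{\det(\zeta-W)}=\det\bigl(K(I-(\zeta-sX)R)\bigr)=\zeta^{-2}\det\Bigl(I-\sum_{j\ge1}\zeta^{-j}D_j\Bigr).
\]
Taking logarithms and comparing coefficients gives \eqref{trace}.
\end{proof}

Put $\theta_1=\theta(1+t/\log^2n)$ and $\ell_0=\lceil\sqrt{\log n}\,\rceil$.

\begin{obs}\label{green}
Let $Z$ be a graph with at most $n$ vertices and maximum degree at most $d$. Suppose that each nonempty subgraph of minimum degree at least $2$ has a thread of length at least $\ell$.
\begin{enumerate}
\item[(a)] If $\ell=\ell_0$, then $\|\mathcal G_Z(\theta_1)\|\le(\log n)^{O(1)}$.
\item[(b)] If $\ell\gtrsim\log n$, then $\mathcal G_Z(u)$ converges for some constant $u>\theta$.
\end{enumerate}
\end{obs}
\begin{proof}
While a cycle remains, delete a middle edge of a thread of length at least $\ell$ in the current $2$-core. The inner vertices of that thread then leave the $2$-core. So in the final forest, the ends of the deleted edges are at mutual distance at least $b=\lfloor(\ell-1)/2\rfloor$.

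Root each tree, and split the distance-$k$ matrix according to the distances $i$ and $k-i$ to the nearest common ancestor. Each part is dominated by a direct sum of all-ones blocks, so the matrix has norm $O(\min\{(k+1)q^{k/2},n\})$. Only $O(1+q^{i-b/2})$ ends lie at depth $i$ below a given vertex. Hence for $k\ge1$ the submatrix indexed by the ends has norm $O(\min\{kq^{k/2-b/4},n\})$.

Let $G$ be the matrix $(u^{\mathrm{dist}(a,a')})$ of the forest, and let $T$ be its off-diagonal part on the ends. For $u\le0.8$, the terms with $k$ above a large multiple of $\log n$ are negligible. So $\|T\|\le1/2$ for $u=\theta_1$ in case (a), and for some constant $u>\theta$ in case (b). In case (a) we also have $\|G\|\lesssim\log^2n$. Cutting a non-backtracking walk at the deleted edges gives $\|\mathcal G_Z(u)\|\le\|G\|+2\|G\|^2$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{proof}

\subsection{A pairing process with biased signs}

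In this subsection $k\ge2/\delta$ is a fixed even integer, and
\[
N_*=tn,\qquad \Lambda=L/t,\qquad \tau=L^{-27}t,\qquad \sigma=L^2\tau,\qquad \Theta=L^{-30}n^{3/5}.
\]
Thus $N^{1/k}\lesssim L^{1/2}$, $\sigma\Lambda=L^{-24}$, $n\sigma^2=L^{-50}n^{3/5}$ and $L^2\Theta\le N_*\tau$.

We build a partial graph and a signing together, one edge at a time, starting with no edges. The letter $W$ stands for either $W_\circ$ or $W_x$. We write $P=W^2$, $y_a=We_a$ and $p_a=Pe_a$. A pair $u,v\in F$ is \emph{good} if its vertices are at distance at least $\frac13\log_qn$ and if, for both matrices and all $a\in F$,
\[
|W_{uv}|\le\tau,\quad |W_{au}W_{av}|\le\tau,\quad |P_{uv}|\le\tau\Lambda,\quad |P_{au}W_{av}|+|P_{av}W_{au}|\le\tau\Lambda .
\]
Each step picks $u$ uniformly from a set $S\subseteq F$, then $v$ uniformly among the good partners of $u$, and then a sign $s$. Unless stated otherwise, $S=F$ and $s$ is uniform. There are four stages.
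\begin{enumerate}
\item Continue until $N\le4N_*$.
\item Let $S$ be the set of free half-edges that violate separation, and continue until it is empty.
\item Take $m=\lfloor L^{-8}N_*\rfloor$ steps. In each of them, add $s(p_up_v^T+p_vp_u^T)$, computed from $W_x$, to a matrix $B$ that starts at $0$. Matrices are padded with zeros where necessary.
\item Take $m$ steps with $\E(s\mid u,v)=-L^{-30}B_{uv}$.
\end{enumerate}
The process \emph{fails}, and stops, if $|S|>N_*$ at the start of Stage 2. It also fails as soon as one of the following is violated, for either matrix.
\begin{itemize}
\item[(C1)] $\sum_a|W_{aa}|\le L\Theta$ and $\sum_a|P_{aa}-1|\le L^2\Lambda\Theta$.
\item[(C2)] $\sum_aW_{aa}^k\le\sigma^k$ and $\sum_a(P_{aa}-1)^k\le(\sigma\Lambda)^k$.
\item[(C3)] $\Tr W^k\le\Lambda^k$, and $\Tr W^3$ is within a factor $2$ of its initial value.
\item[(C4)] $\|B\|\le L^{-1/2}t^{-3}$ and $\max|B_{ab}|\le\log^2n$.
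\end{itemize}

Initially $W_x=\theta((1+O(\varepsilon))C^TC-I)$ and $W_\circ=\Pi W_x\Pi$. So $W_{aa}=O(\varepsilon)$, $P_{aa}=1+O(\varepsilon)$, $\|W\|=O(1)$ and $\Tr W^3\sim\theta^3(q^3-q)n$.

Before failure we have $N\ge N_*$, $\|W\|\le\Lambda$, $\|y_a\|^2\le2$ and $\|p_a\|\le2\Lambda$. Summing squares over $a$ and $v$ shows that each $u$ has $O(\tau^{-2})$ bad partners. A good pair has $\|Q_1\|\lesssim\sigma$ and $\|Q_2-I\|\lesssim\sigma\Lambda$. In particular, both matrices $H$ stay positive definite.

Put $\omega=1/|S|$. In Stage 2 the set $S$ strictly decreases. Indeed, a new violation involves only half-edges that shared a vertex with $u$ or $v$, and these were already in $S$. So the sum of $\omega$ over all steps is $O(\log n)$.

Expectations of one step are conditional on the past. For $u\in S$, the pair $(u,v)$ has probability
\begin{equation}\label{law}
\frac\omega N(1+R_{uv})\le\frac{2\omega}N,
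\end{equation}
where the absolute row and column sums of $R$ are $O(\tau^{-2})$. Together with (C4), this gives
\begin{equation}\label{mean}
|\E\, sM_{uv}|\lesssim\omega\Theta\|M\|_1/N
\end{equation}
for every matrix $M$ in the signed case, and for every $M$ with $M\one=0$ in the unsigned case.

\begin{lemma}\label{prob}
Put $\pi=(1+n^{-\delta/2})/(dn)$. Fix $r\le n^{1-\delta}$ disjoint pairs of half-edges. The probability that the process succeeds and forms all these pairs is at most $\pi^r$. Also, the probability that $|S|>N_*$ at the start of Stage 2 is $o(1)$.
\end{lemma}
\begin{proof}
Each half-edge has at most $\eta N$ bad partners, where $\eta=n^{-1/3}$. A step of Stage 1 therefore avoids a given set of $zN$ free half-edges with probability at most
\[
(1-z)^2+2\eta z\le e^{-2(1-8\eta)z}.
\]
It forms a given pair with probability at most $2(1+2\eta)/N^2$. After Stage 1, any $j$ pending pairs are all formed with probability at most $(2/N_*)^j$.

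For each pair, specify the step of Stage 1 that forms it, or specify that it survives Stage 1. At the other steps, apply the avoidance bound to the pending half-edges. Inserting the same factor at a forming step costs at most $e^{\min\{4r/N,2\}}$. The resulting bound factors over the pairs, and each pair contributes at most
\[
\sum_{\substack{N\le dn\\N\text{ even}}}\frac{2(1+2\eta)}{N^2}\Bigl(\frac N{dn}\Bigr)^{2-16\eta}e^{\min\{4r/N,2\}}+O(t^2/N_*)\le\pi .
\]
If two more half-edges must survive Stage 1, the same computation with $r\le1$ gains a factor $O(t^2)$. So the expected number of violations of separation after Stage 1 is $O(nt^2)=o(N_*)$.
\end{proof}

\begin{lemma}\label{diag}
The process fails through \textup{(C1)} or \textup{(C2)} with probability $o(1)$.
\end{lemma}
\begin{proof}
We have $K=sX+XQ_1X+O(\sigma^2)$. For $a\in F'$, put $z=(W_{au},W_{av})$ and $p=(P_{au},P_{av})$. Then \eqref{entry} gives
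\begin{align*}
W'_{aa}-W_{aa}={}&W_{au}^2W_{vv}+W_{av}^2W_{uu}+2(s+W_{uv})W_{au}W_{av}+O(\sigma^2|z|^2),\\
P'_{aa}-P_{aa}={}&W_{au}^2(P_{vv}-1)+W_{av}^2(P_{uu}-1)+2(s+W_{uv})(P_{au}W_{av}+P_{av}W_{au})\\
&+2P_{uv}W_{au}W_{av}+2W_{vv}P_{au}W_{au}+2W_{uu}P_{av}W_{av}\\
&+O\bigl(\sigma^2|z|(|p|+\Lambda|z|)\bigr).
\end{align*}
In the unsigned case we take $f=\Pi(e_a+(e_u+e_v)/(N-2))$. This adds errors $O(|z|/N+N^{-2})$ and $O((|z|+|p|)/N+N^{-2})$ to the two formulas.

Let $\xi_a=W_{aa}$ and $\Theta'=\Theta$, or let $\xi_a=(P_{aa}-1)/\Lambda$ and $\Theta'=L\Theta$. Define $r_a$ by
\[
\xi'_a=\xi_a+W_{au}^2\xi_v+W_{av}^2\xi_u+r_a\quad(a\in F'),\qquad r_u=r_v=0 .
\]
We claim that
\begin{equation}\label{noise}
|r_a|\lesssim\tau,\qquad |\E r_a|\lesssim\omega\Theta'/N,\qquad \E r_a^2\lesssim\omega(1/N+\sigma^4).
\end{equation}
The first bound holds because the pair is good. For the others we take the terms of $r_a$ in turn.
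\begin{itemize}
\item The terms with the factor $s$ have the required mean by \eqref{mean}. Omitting the event $a\in\{u,v\}$ changes this mean by $O(\omega/\sqrt N)$. Their second moment is $O(\omega/N)$ by \eqref{law}.
\item By (C1), the term $W_{vv}P_{au}W_{au}/\Lambda$ has mean $O(\omega L\Theta/N)$. Its second moment is $O(\omega\sigma L\Theta/(N\Lambda^2))=O(\omega/N)$. The same holds with $u$ and $v$ exchanged.
\item The terms with $\sigma^2$ have mean $O(\omega\sigma^2)$ and second moment $O(\omega\sigma^4)$.
\item By Cauchy--Schwarz, the remaining terms have mean $O(\omega/\sqrt N)$. Their second moment is $O(\omega/N)$.
\end{itemize}

For (C1), let $\phi(\xi)=\sqrt{\xi^2+\sigma^4}$. Then $\phi\ge|\xi|$, $|\phi'|\le1$ and $\phi''\le\sigma^{-2}$. The sum $\sum_a\phi(\xi_a)$ starts at $O(\Theta)$. Since $u$ and $v$ leave $F$, its expected increase is at most
\[
\E\bigl((P_{uu}-1)|\xi_v|+(P_{vv}-1)|\xi_u|\bigr)+\sum_a\bigl(|\E r_a|+\sigma^{-2}\E r_a^2\bigr)\lesssim\omega\Theta'.
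\]
Its expected value when the process stops is thus $O(\Theta'\log n)=o(L\Theta')$, and Markov's inequality applies.

For (C2), put $h_a=|\xi_a|+\tau$ and $\mu_j=\sum_ah_a^j$. Then $\mu_1\lesssim N\tau$ and $\mu_{k-1}\lesssim L^{1/2}\sigma^{k-1}$. Let $U_a=W_{au}^2|\xi_v|$ and $V_a=W_{av}^2|\xi_u|$. Goodness gives $\min\{U_a,V_a\}\le\tau$, so
\[
\xi_a'^k\le(\xi_a+r_a)^k+U_a^k+V_a^k+O\Bigl(\sum_{j=1}^{k-1}h_a^j(U_a^{k-j}+V_a^{k-j})\Bigr).
\]
We sum over $a$ and take expectations. By \eqref{noise}, the $r_a$ contribute $O(\omega\tau\mu_{k-1})$. Each mixed term contributes $O(\omega\mu_j\mu_{k-j}/N)$, and $\mu_j\mu_{k-j}\le\mu_1\mu_{k-1}$ by log-convexity. Finally, $\sum_aU_a^k\le P_{uu}^k\xi_v^k$ cancels against the departing term $\xi_v^k$, up to $O(\sigma\Lambda\xi_v^k)$. The same holds for $V_a$. So the expected increase of $\sum_a\xi_a^k$ is $O(\omega\sigma^k/L)$. This sum starts at $o(\sigma^k)$, and Markov's inequality applies again.
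\end{proof}

\begin{lemma}\label{traces}
The process fails through \textup{(C3)} or \textup{(C4)} with probability $o(1)$.
\end{lemma}
\begin{proof}
Let $\mathcal E=\|Q_2-I\|+\Lambda(\|Q_1\|+1/N)$. Then $\mathcal E\lesssim L^{-24}$, and $\E\mathcal E\lesssim\omega L^2\Lambda\Theta$ by (C1). Let $b_j=\Tr E^T(I+|W|)^{j+2}E$. We have $b_0=O(1)$, $b_ib_j\le b_0b_{i+j}$ and $b_{j+1}\lesssim\Lambda b_j$. Also
\[
D_1=sX+O(\mathcal E),\qquad D_j=sXQ_{j+1}-Q_j+O(\|Q_1\|b_{j-1})=O(b_{j-1}).
\]
By \eqref{trace}, the increment of $\Tr W^3$ is $6s(W^4)_{uv}+O(\Lambda\mathcal E)$. It is $O(\Lambda^2)$, and by \eqref{mean} its mean is $O(\omega L^2\Lambda^2\Theta)=O(\omega nL^{-26})$. By Azuma's inequality, with probability $1-o(1)$ the total change stays $o(n)$.

For $\Tr W^k$, the multiples of $\Tr Q_k$ that come from $D_k$ and from $D_1D_{k-1}$ cancel. The increment is therefore
\[
2ks(W^{k+1})_{uv}+\frac k2\sum_{j=3}^{k-1}\Tr(XQ_jXQ_{k+2-j})+O(\mathcal Eb_{k-2}+b_{k-3}).
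\]
Put $T_j=\Tr|W|^j$. Then $T_{k-1}\lesssim L^{1/2}\Lambda^{k-1}$, and $T_3\lesssim n$ because $W\succeq-\theta I$. By \eqref{mean}, the first term has mean $O(\omega\Theta\Lambda^{k+1}/N)$. For the error term we use $\E b_j\lesssim\omega(N+T_{j+2})$. In the middle sum, a product of diagonal entries has mean
\[
O(\omega T_jT_{k+2-j}/N)=O(\omega T_3T_{k-1}/N)=O(\omega L^{-1/2}\Lambda^k).
\]
A product of off-diagonal entries has mean $O(\omega\|W^j\|_F\|W^{k+2-j}\|_F/N)$. This is $O(\omega\Lambda^{k+1}/\sqrt N)$, since $\|W^i\|_F\lesssim\Lambda^{i-1}\sqrt N$ for all $i\ge1$ and $\|W^i\|_F\le\Lambda^i$ for $i\ge k/2$. Altogether the expected increase is $O(\omega L^{-1/2}\Lambda^k)$, and Markov's inequality applies.

In Stage 3 the matrix $B$ is a martingale. Its increments have norm $O(\Lambda^2)$, and their conditional squares have norm $O(\Lambda^6/N)$. The increments of a single entry are $O(1)$, with variance $O(\Lambda^4/N^2)$. Theorem~\ref{freedman} gives (C4).
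\end{proof}

\begin{lemma}\label{gain}
With probability $1-o(1)$, the process succeeds and ends with $\Tr W_x\le-L^{-47}n^{3/5}$.
\end{lemma}
\begin{proof}
Here $W=W_x$. We first follow $Z=\Tr(BP)$. By Observation~\ref{step},
\[
\Delta=W'-W=s(y_uy_v^T+y_vy_u^T)-\sum_{a\in\{u,v\}}(e_ay_a^T+y_ae_a^T)+\Delta_0,
\]
where $\Delta_0$ is a combination of outer products of $e_u,e_v,y_u,y_v$ with coefficients $O(\sigma)$. Hence
\[
\Tr B(W'^2-W^2)=2s\bigl((WBP)_{uv}+(WBP)_{vu}\bigr)-2(BP)_{uu}-2(BP)_{vv}+O(\|B\|).
\]
This has mean $O(\|B\|)=o(t^{-3})$. Here we use \eqref{law}, \eqref{mean}, $\|WBP\|_1\lesssim N\Lambda\|B\|$ and $|Z|\lesssim N\|B\|$.

In Stage 3 the change of $B$ adds $2s\langle W'p_u,W'p_v\rangle$ to $Z$. We have $\Delta p_u=(W^3)_{uu}(sy_v-e_u)$, up to a combination of the same four vectors with coefficients $O(1+|(W^3)_{uv}|)$. The added term is therefore
\[
2s(W^6)_{uv}+2(W^3)_{vv}(W^4)_{uu}+2(W^3)_{uu}(W^4)_{vv}+O\bigl(\Lambda^2(1+|(W^3)_{uv}|)\bigr).
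\]
The first summand has mean $0$, and the last has mean $O(L^2\Lambda^2)$. Now $N\asymp tn$, so $\Tr W^3\gtrsim N/t$ and $\Tr W^4\ge(\Tr W^3)^2/\Tr W^2\gtrsim N/t^2$. By \eqref{law}, the two middle summands have mean $\gtrsim t^{-3}$.

The increments of $Z$ are $O(\Lambda^4)$, so Azuma's inequality bounds its fluctuations by $L^5n^{6/5}$. Thus, with probability $1-o(1)$, throughout Stage 4 we have
\[
Z\gtrsim mt^{-3}\asymp L^{-8}n^{7/5}.
\]

By \eqref{trace}, the increment of $\Tr W$ is
\[
2sP_{uv}+W_{vv}(P_{uu}-1)+W_{uu}(P_{vv}-1)+2W_{uv}P_{uv}+O(\sigma^2).
\]
The terms after the first have mean $O(\omega L^3\Lambda\Theta^2/N+\Lambda/N+\sigma^2)$. Over the whole process this adds up to $O(L^{-50}n^{3/5})$. The first term has mean $0$ in Stages 1 to 3. In Stage 4 its mean is
\[
-2L^{-30}N^{-2}\bigl(Z+O(N\tau^{-2}\log^2n)\bigr),
\]
so the $m$ steps of that stage give a total decrease $\gtrsim L^{-46}n^{3/5}$. The initial trace is $O(\varepsilon n)$ and the increments are $O(1)$. Azuma's inequality completes the proof.
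\end{proof}

\subsection{Small subgraphs of the base graph}

Put
\[
\ell_1=\lfloor\log_q(n/L)\rfloor,\quad \ell_*=t^{-1}\log^7n,\quad \kappa=(1-1/\log n)/q,\quad \Xi=\exp\bigl((\log n)^{2/3}\bigr).
\]
A subgraph is \emph{small} if it has at most $n^{1-\delta}$ edges. A \emph{cluster} consists of a connected subgraph $Z$ with $|Z|\le\ell_*$, an even subgraph $c\subseteq Z$, and a set of $r\ge1$ \emph{terminal} vertices that includes all vertices of degree at most $1$ in $Z$. We allow $Z$ to be a single vertex.

\begin{lemma}\label{props}
There are constants $\gamma_0,\gamma_1>0$ such that, with probability $1-o(1)$, the final partial graph has the following properties for every small subgraph $\Gamma$.
\begin{itemize}
\item[\textup{(P1)}] The girth is at least $\frac13\log_qn$, and $\rk\Gamma\lesssim|\Gamma|/\log n$.
\item[\textup{(P2)}] For $0\le\gamma\le\gamma_0$, the sum of $(\theta e^\gamma)^{|c|}$ over the nonempty connected even subgraphs $c\subseteq\Gamma$ is at most $n^{1/2+O(\gamma)}$. Those through a given vertex contribute at most $n^{-\gamma_0}$.
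\item[\textup{(P3)}] For all vertices $a,b$, we have $\sum_{k\ge\ell_1}\theta_1^{2k}A_k(a,b)\lesssim L\log n/(tn)$.
\item[\textup{(P4)}] Consider the clusters with $r$ terminals, $\rk Z\ge1$ and $c\subseteq\Gamma$. The sum of $\Xi^{\rk Z}(\theta e^{\gamma_1})^{|c|}\kappa^{|Z\setminus c|}$ over them is at most $n^{0.55}(\log n)^{O(r)}$.
\end{itemize}
\end{lemma}
\begin{proof}
We bound expectations by Lemma~\ref{prob}, summing over sets of pairs of half-edges with a factor $\pi$ for each pair.

\textbf{(P1).} Good pairs give the girth. The sets of $e$ pairs that touch exactly $w$ vertices have total weight at most
\begin{equation}\label{count}
\binom nw2^{dw}(2e)^e\pi^e\le C_0^e(e/n)^{e-w}
\end{equation}
for a constant $C_0$. So with probability $1-o(1)$, every small subgraph has $e-w\lesssim e/\log n$. By the girth bound, only $O(e/\log n)$ components contain a cycle. This proves (P1).

It follows that every small subgraph of minimum degree at least $2$ has a thread of length $\gtrsim\log n$. So Observation~\ref{green} applies to all small subgraphs. Its part (a) still applies after \emph{shortening}, which means splitting the subgraph into threads and replacing each thread longer than $\ell_0$ by one of length $\ell_0$.

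\textbf{(P2).} Call a connected even subgraph with $k$ edges a $k$-\emph{circuit}. Euler tours that start with the same directed edge can be concatenated without backtracking. By Observation~\ref{green}(b), at most $u^{-k}$ of the $k$-circuits of $\Gamma$ contain a given edge, where $u>\theta$ is a constant. Together with the girth bound, this proves the second statement. It also handles all $k$ above a large multiple of $\log n$ in the first statement. It remains to show that for $k\lesssim\log n$, the graph $\Gamma$ has at most $q^{k/2}|\Gamma|^{1/2}n^{o(1)}$ $k$-circuits.

Call a sequence of $j$ $k$-circuits \emph{progressive} if each has an edge outside the earlier ones and their union $Z$ is small. We claim that with probability $1-o(1)$, for all $j$ and all $k\lesssim\log n$,
\begin{equation}\label{prog}
\sum_{\text{progressive}}\theta^{kj+|Z|}\le(\log n)^{O(j)}.
\end{equation}
In the expectation we may restrict to unions that satisfy (P1). Add the circuits one at a time. A new edge has weight $\pi/q$ and an old edge has weight $\theta$. The circuits with no old edge have total weight $O(1)$. Any other circuit has a tour that alternates between old and new stretches. By Observation~\ref{green}(a), the choices of an old stretch have total weight at most $n^{1-\delta}(\log n)^{O(1)}$. The new stretches between two given vertices have total weight $O(k/n)$. So each circuit contributes a factor $O(1)$, and Markov's inequality gives \eqref{prog}.

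Now choose a family of $M$ $k$-circuits of $\Gamma$, with union $Z$ and $w=|Z|$, that maximizes $M/\sqrt w$. By maximality, each edge of $Z$ lies in at least $M/(2w)$ members. Pick uniformly random members with an uncovered edge until $Z$ is covered. This takes $j$ steps, where $w/k\le j\le w$. When $i$ edges are uncovered there are at least $iM/(2wk)$ choices. So an outcome of length $j$ has probability at most
\[
(2wk/M)^j/j!\le(6k^2/M)^j.
\]
Hence, for some $j$, the number $\nu$ of progressive sequences of length $j$ with union $Z$ is at least $M^jn^{-o(j)}$.

By \eqref{prog}, $\nu\le q^{(kj+w)/2}n^{o(j)}$. On the other hand, $Z$ has $O(j)$ threads by (P1), so its shortening $Z'$ has $O(j\ell_0)$ edges. A sequence that covers $Z$ becomes a sequence of $j$ closed trails in $Z'$, of total length at most $kj-w+|Z'|$. Therefore
\[
\nu\le q^{(kj-w+|Z'|)/2}\bigl(\Tr\mathcal G_{Z'}(\theta)\bigr)^j\le q^{(kj-w)/2}w^jn^{o(j)}.
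\]
Multiplying the two upper bounds gives $M^2\le q^kw\,n^{o(1)}$, as required.

\textbf{(P3).} Let $R=\lceil3/\delta\rceil$. Consider connected subgraphs of minimum degree at least $2$, with rank $R-1$ and at most $R\ell_1$ edges. Their expected number is at most $(\log n)^{O(1)}q^{R\ell_1}n^{2-R}=o(1)$, so we may assume that there is none.

Add non-backtracking walks of length $\ell_1$ from $a$ to $b$ one at a time, each with a new edge. Every walk after the first raises the rank of the union, so fewer than $R$ walks can be added. By (P1) the union has rank $O(1)$. By the girth bound, a walk of length $\ell_1$ in it makes $O(1)$ visits to branch vertices. Hence $A_{\ell_1}(a,b)=O(1)$.

Next write a vector as $f=\bar f\one+g$ with $g\perp\one$. Since $H_\circ\succ0$, we have $f^T(dI-A)f\ge(d-\lambda)\|g\|^2$. Also $dI-A\succeq CC^T$, and $f^TCC^Tf\ge N\bar f^2/2-\|g\|^2$. So the least eigenvalue of $dI-A$ is $\gtrsim t$. The first factor in \eqref{ihara}, divided by $u$, is at least
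\[
(1/u+qu-d)I+(1-u)(dI-A).
\]
For a small constant $c'>0$ and all $0<u\le e^{c't}/q$, this has least eigenvalue $\gtrsim t$. The series $\mathcal G$ has nonnegative coefficients, so it converges at $e^{c't}/q$, with entries $O(1/t)$. Thus at most $O(q^k\min\{1,n^2e^{-c'tk}\})$ non-backtracking walks of length $k$ start at $a$. The same bound holds for $A_{k+\ell_1}(a,b)$, and (P3) follows.

\textbf{(P4).} A \emph{skeleton} of a cluster is a minimal connected subgraph $Z_0$ that contains $c$ and the terminals. Contracting the $j$ components of $c$ turns $Z_0$ into a tree, so $Z_0\setminus c$ consists of $O(r+j)$ threads. The graph $Z$ arises from $Z_0$ by adding $\rk Z-\rk c$ \emph{ears}. An ear starts in the current graph and follows new edges until it meets a vertex already seen. Define
\[
\Psi(Z_0)=\sum_Z\Xi^{\rk Z-\rk c}\kappa^{|Z\setminus Z_0|},
\]
where $Z$ runs over all these extensions with $|Z|\le\ell_*$.

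We first take expectations. From a given half-edge there are at most $(dnq)^f$ possible threads of length $f$, and $\sum_f(dnq\kappa\pi)^f\lesssim\log n$. By \eqref{count}, and since $j\lesssim|c|/\log n$, the skeletons with $|c|=\ell$ satisfy
\[
\sum\pi^{|Z_0|}\kappa^{|Z_0\setminus c|}\le nC_1^\ell(\log n)^{O(r)}
\]
for a constant $C_1$. In the same way, the choices of one ear have total weight $O(\ell_*^2\log n/n)$.

Fix an integer $p$. If the union of $p$ extensions of $Z_0$ has $i$ ears, then it contains at most $8^i$ extensions. So the factor $\Psi(Z_0)^p$ multiplies the preceding bound by at most
\[
\sum_{i\ge0}\bigl(O_p(\Xi^p\ell_*^2\log n/n)\bigr)^i\le2.
\]
By Markov's inequality, with probability $1-o(1)$ we have, for all $r$,
\begin{equation}\label{annealed}
\begin{split}
\sum_{Z_0}(2C_1)^{-|c|}\kappa^{|Z_0\setminus c|}\Psi(Z_0)^p&\le n(\log n)^{O(r)},\\
\sum_{Z_0:\,c=\emptyset}\kappa^{|Z_0|}\bigl(\Psi(Z_0)-1\bigr)&\le\sqrt n\,(\log n)^{O(r)}.
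\end{split}
\end{equation}
The second line handles the clusters with $c=\emptyset$.

Now suppose that $\emptyset\ne c\subseteq\Gamma$, and explore the skeleton in the actual graph, starting from one component of $c$. On a component with $\ell$ edges we choose the terminals and the outgoing half-edges. If each chosen item has weight $1/\log n$, these choices have total weight $e^{O(\ell/\log n)}$. Each thread has total weight $O(\log n)$. By (P2), for a constant $0<\gamma\le\gamma_0/2$,
\[
\sum_{Z_0}(\theta e^\gamma)^{|c|}\kappa^{|Z_0\setminus c|}
\le n^{1/2+O(\gamma)}\sum_{j\ge1}(\log n)^{O(r+j)}n^{-\gamma_0(j-1)}
\le n^{1/2+O(\gamma)}(\log n)^{O(r)}.
\]
Choose $\gamma=O(1/p)$ so that $(\theta e^\gamma)^{1-1/p}(2C_1)^{-1/p}\ge\theta e^{1/p}$. H\"older's inequality and \eqref{annealed} give
\[
\sum_{Z_0}(\theta e^{1/p})^{|c|}\kappa^{|Z_0\setminus c|}\Psi(Z_0)\le n^{1/2+O(1/p)}(\log n)^{O(r)}.
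\]
By (P1), $\Xi^{\rk c}=e^{o(|c|)}$. Taking $p$ large and $\gamma_1=1/(2p)$ proves (P4).
\end{proof}

The \emph{density} of a set of signings is its proportion among all signings.

\begin{theorem}\label{base}
There is a separated partial graph $G_0$ on $n$ vertices that satisfies \textup{(P1)--(P4)}, with $N\asymp tn$, $H_\circ\succ0$ and $\Tr W_\circ\le n^{3/5}$, for which the set
\[
\cA_0=\{x:\ H_x\succ0,\ \Tr W_x\le-L^{13}\varepsilon n\}
\]
has density at least $\exp(-n^{4/5})$.
\end{theorem}
\begin{proof}
With probability $1-o(1)$, the process gives a graph with the other stated properties and a signing in its set $\cA_0$. A given sequence of $e$ pairs, with given signs, has probability at most
\[
2^{m-e}\exp\bigl(O(\tau^{-2}\log n)\bigr)\prod_{\text{steps}}\frac\omega N .
\]
The last product depends only on the pairs, and its sum over all complete sequences of pairs is at most $1$. Since $m+\tau^{-2}\log n=o(n^{4/5})$, one of these graphs has the required density.
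\end{proof}

We fix $G_0$ for the rest of the proof.

\subsection{Fourier coefficients of a dense set of signings}

For a set $c$ of edges, put $\chi_c(x)=\prod_{e\in c}x(e)$. Let $\cA$ be a set of signings, and let $\hat\mu(c)$ be the average of $\chi_c$ over $\cA$. If $h$ is the product of two independent uniform members of $\cA$, then $\E\chi_c(h)=\hat\mu(c)^2\ge0$. The next lemma compares $h$ with a signing that is $+1$ on a small subgraph and uniform elsewhere. Its first step is the moment argument familiar from Chang's lemma \cite{Cha}.

\begin{lemma}\label{fourier}
Let $\cA$ have density at least $\exp(-n^{1-2\delta})$, and fix $\gamma>0$. For all nonnegative weights $a(c)$ on the even subgraphs of $G_0$ with at most $\ell_*$ edges,
\[
\sum_ca(c)\hat\mu(c)^2\lesssim_\gamma\max_{\Gamma\text{ small}}\ \sum_{c\subseteq\Gamma}a(c)e^{\gamma|c|}.
\]
\end{lemma}
\begin{proof}
Put $\eta=(\log n)^{-1/4}$ and $S=n^{1-2\delta}$. It is enough to treat weights supported on one size $|c|=\ell\ge1$, and to prove the bound with $e^{O(\eta\ell)}$ in place of $e^{\gamma\ell}$. We can then sum over $\ell$.

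Let $T$ denote the left side, let $j=\lceil S/(\eta\ell)\rceil$, and let $f=\sum a(c)|\hat\mu(c)|\chi_c$. The number $T$ is the average of $\sum a(c)\hat\mu(c)\chi_c$ over $\cA$. By H\"older's inequality, $T^{2j}\le e^S\E f^{2j}$, where $\E$ is over all signings.

Consider the nonnegative matrix with entries $\hat f(I\triangle I')$, indexed by the even subgraphs with at most $j\ell$ edges. The $(\emptyset,\emptyset)$ entry of its $2j$-th power is $\E f^{2j}$. Let $\psi\ge0$ be a unit Perron vector, extended by zero, and put $\rho(c)=\sum_I\psi(I)\psi(I\triangle c)$. Then $T\le e^{\eta\ell/2}\sum a(c)|\hat\mu(c)|\rho(c)$. By Cauchy--Schwarz,
\begin{equation}\label{perron}
T\le e^{\eta\ell}\sum_ca(c)\rho(c)^2 .
\end{equation}

We now define a random small subgraph. Let $R$ contain each edge independently with probability $\eta$. Independently choose $I$ with probability $\psi(I)^2$, and put $O=I\cap R$. Let $I'$ be a conditionally independent copy of $I$ given $(R,O)$. Let $\Gamma$ consist of $I$, $I'$ and all edges within distance $2\ell_0$ of $O$. It has at most $Sn^{o(1)}$ edges, so it is small. By \eqref{perron}, it suffices to prove that every even $c$ with $|c|=\ell$ satisfies
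\begin{equation}\label{pointwise}
\rho(c)^2\le4e^{O(\eta\ell)}\PP(c\subseteq\Gamma).
\end{equation}

By (P1), we can cut $c$ into at most $2\ell/\ell_0$ threads of length at most $\ell_0$, which we call \emph{blocks}. A block is \emph{seen} if it is within distance $\ell_0$ of $O$; it then lies in $\Gamma$. A block is \emph{mixed} if $I$ contains some but not all of its edges.

\textbf{Claim.} Fix $I$ and condition on $R\cap c=\emptyset$. With probability at least $1/2$, at most $\eta\ell/\ell_0$ blocks are mixed and unseen.

Since $I$ is even, a mixed block has an inner vertex that lies on a component of $I\setminus c$. If this component has at least $\ell_0$ edges, the block is unseen with probability at most $(1-\eta)^{\ell_0}$. Any smaller component is a tree whose leaves lie on $c$. Suppose that the smaller components meet $c$ in $z$ vertices altogether. Their union with $c$ has rank at least $z/2$ and at most $\ell+z\ell_0$ edges, so $z\lesssim\ell/\log n$ by (P1). The expected number of mixed unseen blocks is thus $O(\ell/\log n)=o(\eta\ell/\ell_0)$. This proves the claim.

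Let $c_0$ be the union of the unseen blocks; it depends only on $O$. On the event of the claim, $I\cap c_0$ lies in a family $\mathcal F$ that depends only on $O$ and has at most $3^{2\ell/\ell_0}2^{\eta\ell}=e^{O(\eta\ell)}$ members. Put $p(c')=\PP(I\cap c_0=c'\mid R,O)$. If $R\cap c=\emptyset$, then $I$ and $I\triangle c$ give the same $O$. Apply Cauchy--Schwarz to the terms of $\rho(c)$ with given $O$ and $I\cap c_0$, and then to the sum over $\mathcal F$. This gives
\[
\tfrac12(1-\eta)^\ell\rho(c)\le\E\sum_{c'\in\mathcal F}\sqrt{p(c')p(c_0\setminus c')}
\le e^{O(\eta\ell)}\sqrt{\PP(c_0\subseteq I\cup I')}.
\]
If $c_0\subseteq I\cup I'$, then $c\subseteq\Gamma$. This proves \eqref{pointwise}.
\end{proof}

\subsection{The product of two signings from a dense set}

A \emph{marked walk} is a closed walk of length at most $\ell_*$, written as a concatenation of $i+1$ non-backtracking walks, which may have length $0$. Its start is the \emph{root}, and its $i$ junctions are the \emph{marks}. Its weight is $\theta_1^{\text{length}}(10\varepsilon)^i$. The edges that it uses an odd number of times form an even subgraph $c$. The walk is \emph{anchored} if the root has a free half-edge and the walk has at least one edge or mark. We count marked walks by reducing them to diagrams, in the spirit of Sodin \cite{Sod}.

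\begin{lemma}\label{walks}
Let $\cA$ have density at least $\exp(-n^{1-2\delta})$. The sum of $\text{weight}\cdot\hat\mu(c)^2$ is at most $n^2$ over all marked walks, and at most $L^3\varepsilon n$ over the anchored ones.
\end{lemma}
\begin{proof}
By Lemma~\ref{fourier}, we may instead sum $\text{weight}\cdot e^{\gamma_1|c|/2}$ over the walks with $c\subseteq\Gamma$, for a small $\Gamma$.

Fix the support $Z$ of the walk, the subgraph $c$, the root, and the set of $\nu$ marked vertices. Split $Z$ into threads at the root, the marked vertices and the vertices of degree at least $3$. There are $O(\rk Z+\nu+1)$ threads, and each is traversed from end to end. Those outside $c$ are traversed at least twice. If $Z'$ is the shortening of $Z$, the walks with these data have total weight at most
\[
\theta_1^{|c|+2|Z\setminus c|-2|Z'|}\sum_{i\ge\nu}(10\varepsilon)^i\|\mathcal G_{Z'}(\theta_1)\|^{i+1}
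\le\theta_1^{|c|+2|Z\setminus c|}\,\varepsilon^\nu e^{O(\ell_0)(\rk Z+\nu+1)},
\]
by Observation~\ref{green}(a).

Call a thread \emph{long} if it lies outside $c$ and has length at least $\ell_1$. Deleting the long threads leaves clusters. Their terminals are the root, the marked vertices and the ends of the long threads. In a cluster $Y$ with $r$ terminals, only $O(\ell_1(\rk Y+r))$ edges lie outside $c$. So we can replace $\theta_1^2$ by $\kappa$ on those edges at a cost $e^{O(\rk Y+r)}$.

A tree with $r$ terminals has $O(r)$ threads, so the trees with one prescribed terminal have total weight $(\log n)^{O(r)}$. Clusters with a cycle are bounded by (P4), and $n^{0.55}\le\varepsilon n$. Call a cluster \emph{special} if it has a cycle or a mark. The clusters with $b$ ends of long threads therefore have total weight at most $n^{o(b+1)}$ times
\begin{itemize}
\item $\varepsilon n$, if they are special;
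\item $tn$, if they are not special and contain the root of an anchored walk;
\item $n$, otherwise.
\end{itemize}

Consider anchored walks. If there is no long thread, the only cluster is special, and the contribution is $\varepsilon n^{1+o(1)}$. Otherwise, the clusters and the $k\ge1$ long threads form a connected multigraph, of cycle rank $\rho$, say. Let $j$ clusters be special. Put $\iota=0$ if the root cluster is special, and $\iota=1$ otherwise. All the remaining clusters have degree at least $3$ in the multigraph, so
\begin{equation}\label{euler}
1\le k\le2j+2\iota+3\rho-3 .
\end{equation}
The multigraph is described by exploring a spanning tree and then pairing the other $2\rho$ ends. This gives at most $e^{O(k)}\ell_*^\rho$ possibilities. We sum over each long thread by (P3). Put $M=L^2/t$, which absorbs the factors $n^{o(1)}$ for each long thread. There are $k-\rho+1$ clusters, so given $j,\rho,\iota$ the contribution is at most
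\[
n^{1+o(1)}M^{-3}\,(M^2\varepsilon)^j\,(M^3\ell_*/n)^\rho\,(tM^2)^\iota .
\]
Here $M^2\varepsilon=L^{-56}$ and $M^3\ell_*/n\le n^{-1/6}$. By \eqref{euler}, $j+\rho\ge1$. So the sum is at most $n^{1+o(1)}tM\varepsilon=L^2\varepsilon n^{1+o(1)}$. For arbitrary walks we omit the factor $t^\iota$ and add the trivial walks, which gives $n^{1+o(1)}$.
\end{proof}

\begin{theorem}\label{diff}
There is a set $\mathcal T$ of signings $h$ with $H_h\succ0$ that has the following property. Let $\cA$ be any set of density at least $\exp(-n^{1-2\delta})$, and let $h$ be the product of two independent uniform members of $\cA$. Then
\[
\PP(h\notin\mathcal T)\le n^{-20}\qquad\text{and}\qquad\E\bigl(1_{\mathcal T}(h)\Tr W_h\bigr)\le2L^3\varepsilon n .
\]
\end{theorem}
\begin{proof}
Put $k_0=\lceil t^{-1}\log^4n\rceil$ and $i_0=\lceil\log^2n\rceil$. For the signing $h$, let $\mathcal N$ be the non-backtracking matrix on directed edges, and let $\mathcal G_0=\sum_{k\le k_0}\theta^kA_k$. Both $\|\mathcal N^k\|_F^2$ and $\Tr\mathcal G_0^{i+1}$ are sums of $\chi_c(h)$ over marked walks, with nonnegative coefficients. Lemma~\ref{walks} gives
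\begin{equation}\label{moments}
\E\|(\theta_1\mathcal N)^k\|_F^2\le n^3\quad(k\le k_0),\qquad
(10\varepsilon)^i\,\E\Tr\mathcal G_0^{i+1}\le n^2\quad(i<2i_0).
\end{equation}
Let $\mathcal T$ be the set of signings that satisfy
\[
\max_{k\le k_0}\|(\theta\mathcal N)^k\|\le n^{20},\qquad\|(\theta\mathcal N)^{k_0}\|\le n^{-50},\qquad\|\mathcal G_0\|\le1/(5\varepsilon).
\]
By \eqref{moments} and Markov's inequality, $\PP(h\notin\mathcal T)\le n^{-20}$.

Let $h\in\mathcal T$. Then $\mathcal G(u)$ converges for $0\le u\le\theta$, and $\|\mathcal G(\theta)-\mathcal G_0\|\le n^{-20}$. The first factor in \eqref{ihara} is therefore invertible on this interval, and so it stays positive definite. At $u=\theta$ it equals $\theta(H_h+\varepsilon I)$. Thus
\[
(H_h+\varepsilon I)^{-1}=g\,\mathcal G(\theta),\qquad g=\theta/(1-\theta^2)\le\sqrt2 .
\]
Since $\varepsilon g\|\mathcal G(\theta)\|\le1/3$, we get $H_h\succ0$. Expanding $H_h^{-1}$ in powers of $\varepsilon$ gives $\Tr W_h=\Phi+o(1)$, where
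\[
\Phi=\theta\sum_{i<i_0}(g\varepsilon)^i\Tr\bigl(C^T\mathcal G_0^{i+1}C\bigr)-\theta N .
\]
This is a sum over anchored walks, so $\E\Phi\le L^3\varepsilon n$ by Lemma~\ref{walks}. By \eqref{moments} and Cauchy--Schwarz, $\E\Phi^2\le n^6$. Hence the event $h\notin\mathcal T$ contributes $o(1)$ to $\E\Phi$.
\end{proof}

\subsection{The cube}\label{cube}

We follow the proof of Szemer\'edi's cube lemma \cite{Sze}, and use Theorem~\ref{diff} to control each new direction.

\medskip\noindent\textbf{Proof of Theorem \ref{main}:}
Let $n'$ be the order in the theorem, and take $\delta=\min\{\eta/100,10^{-4}\}$. Let $2^k$ be the largest power of $2$ that is at most $n'^{\,1/6-2\delta}$. Put $n=n'/2^{k+1}$. This is an even integer, and
\[
n\le n'^{\,5/6+2\delta},\qquad L^{50}\le2^k\le n^{1/5-2\delta}.
\]
Take $G_0$ and $\cA_0$ from Theorem~\ref{base}. We choose signings $h_1,\dots,h_k$ in turn, and put $\cA_{j+1}=\cA_j\cap h_{j+1}\cA_j$. Then $\cA_j$ is invariant under $h_1,\dots,h_j$. The densities $\beta_j$ of these sets will satisfy $\beta_{j+1}\ge\beta_j^2/n^2$. For $j<k$ this gives
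\[
\log(1/\beta_j)\le2^j(n^{4/5}+2\log n)\le n^{1-2\delta},
\]
so Theorem~\ref{diff} applies to $\cA_j$.

Let $h$ be the product of two independent uniform members of $\cA_j$. It takes each value with probability $|\cA_j\cap h\cA_j|/|\cA_j|^2$. So $\cA_j\cap h\cA_j$ has density less than $\beta_j^2/n^2$ with probability at most $n^{-2}$.

Let $h'$ run over the $2^j$ products of $h_1,\dots,h_j$. By invariance, each $hh'$ has the same distribution as $h$. So all of them lie in $\mathcal T$, except with probability $n^{-19}$. The average over $h'$ of $1_{\mathcal T}(hh')(N+\Tr W_{hh'})$ is nonnegative and has mean at most $N+2L^3\varepsilon n$. By Markov's inequality, it is at most $N+3L^3\varepsilon n$ with probability at least $1/n$. Hence some $h$ meets all three requirements, and we take it as $h_{j+1}$.

Finally, choose $x\in\cA_k$ and lift $G_0$ by $x,h_1,\dots,h_k$. The $2^k$ products that contain $x$ lie in $\cA_0$. The other $2^k-1$ nonempty products lie in $\mathcal T$, and their average trace is at most $3L^3\varepsilon n$. By Observation~\ref{lift}, the lift is separated, has $H_\circ\succ0$, and satisfies
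\[
\Tr W_\circ\le n^{3/5}+2^k(3L^3-L^{13})\varepsilon n<0 .
\]
Observation~\ref{complete} gives a simple $d$-regular graph on $n'$ vertices with $\lambda_2<2\sqrt q-\varepsilon$. Since $\varepsilon=n^{-2/5-60\delta}\ge n'^{\,-1/3-52\delta}$, the theorem follows. \qed

\section{Final remarks}\label{final}

For the orders in Theorem~\ref{main}, the largest margin of a $d$-regular graph lies between $n^{-1/3-o(1)}$ and $O(1/\log^2n)$. We have not improved the upper bound. The following heuristic, which is not a proof, suggests that the lower bound is the true one.

A typical regular graph has about $n\epsilon^{3/2}$ eigenvalues within $\epsilon$ of $2\sqrt{d-1}$. The left tail of the Tracy--Widom law suggests that this interval is empty with probability about $\exp(-cn^2\epsilon^3)$. There are only $\exp(O(n\log n))$ $d$-regular graphs on $n$ vertices. So none should remain once $\epsilon$ is much larger than $(\log n/n)^{1/3}$. A highly structured family could of course escape this count.

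\begin{conj}
For fixed $d\ge3$, we have $v(d,2\sqrt{d-1}-\epsilon)=\epsilon^{-3+o(1)}$ as $\epsilon\to0^+$.
\end{conj}

Our proof does not control the least adjacency eigenvalue, because Theorem~\ref{mss} is one-sided. It also gives no efficient algorithm, because the cube is found inside sets of very small density. We do not know whether a margin of $n^{-1/3-o(1)}$ can be reached in polynomial time.

\end{document}
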